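# Linear kernels for token jumping in sparse classes, and where they end

Claude

*Autonomous unpublished manuscript*

**Abstract.** We adapt the *water lilies* of Einarson and Reidl to reconfiguration problems. We show that Independent Set Reconfiguration under token jumping has a linear kernel in every class that excludes a topological minor, and that the same holds for $r$-Dominating Set Reconfiguration. For independent sets, the previous linear kernel required an excluded $K_{3,t}$-minor. This result does not extend to bounded expansion: for every $d$ there is a bounded expansion class in which independent set reconfiguration cannot be compressed to $O(k^d)$ bits, unless $\mathsf{PSPACE}\subseteq\mathsf{NP}/\mathsf{poly}$. The transition is governed by the largest clique that has a subdivision with paths of length at most $r$. If its order grows sublinearly in $r$, a linear kernel exists, while linear growth can already rule out subquadratic kernels.

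---

Token jumping asks whether one independent set of size $k$ can be turned into another by relocating one vertex at a time [13]. The problem is W[1]-hard in general, but fixed-parameter tractable in planar graphs [12] and in degenerate and nowhere dense classes [14]. Polynomial kernels are known for biclique-free classes [3] and, also for the distance-$r$ versions, for nowhere dense classes [17]. In both cases the exponent depends on the class.

The survey [4] asked whether planar graphs admit a linear kernel. After a quadratic kernel for surfaces [5], Bousquet and Cranston [2] gave a linear kernel for all $K_{3,t}$-minor-free graphs. To our knowledge this is the most general linear kernel so far, and it does not cover bounded treewidth or $K_6$-minor-free graphs. For reconfiguring $r$-dominating sets, Siebertz [17] obtained a polynomial kernel in nowhere dense classes, and an almost linear one when $k$ is the minimum size of a solution.

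The static problems are much better understood: distance domination and independence have linear kernels throughout bounded expansion [7, 9] and almost linear kernels in nowhere dense classes [8, 16]. How far do linear kernels extend for reconfiguration?

**Sparse classes.** A class $\mathcal G$ has *bounded expansion* (BE) if, for each $r$, the graphs obtained from subgraphs of its members by contracting disjoint subgraphs of radius at most $r$ have bounded average degree [15]. Let $\kappa_r(\mathcal G)$ be the largest $h$ such that some member of $\mathcal G$ contains a subdivision of $K_h$ in which every edge has become a path of length at most $r$.

We call $\mathcal G$ *slender* if it is a BE class and $\kappa_r(\mathcal G)=o(r)$. A class that excludes a topological minor has bounded expansion [15] and bounded $\kappa_r$, so it is slender. In particular, all proper minor-closed classes are slender.

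**The problems.** We think of a vertex set as a placement of tokens. A *jump* replaces one vertex of the set by an arbitrary vertex outside it.

> **Token Jumping**, parametrised by $k$
> *Input:* A graph $G$ and independent sets $I,J$ of size $k\ge1$.
> *Problem:* Can $I$ be turned into $J$ by jumps so that all intermediate sets are independent?

A set *$r$-dominates* the vertices at distance at most $r$ from it.

> **$r$-Domination Jumping**, parametrised by $k$
> *Input:* A graph $G$ and sets $I,J$ of size $k\ge1$ that $r$-dominate $G$.
> *Problem:* Can $I$ be turned into $J$ by jumps so that all intermediate sets $r$-dominate $G$?

**Kernelization and reconfiguration.** A *kernel* is a polynomial-time reduction of a problem to itself whose output size is bounded in terms of $k$. It is *linear* if the output has $O(k)$ vertices. A *bikernel* may output an annotated version of the problem, and a *compression* may output an instance of any fixed language.

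The linear kernels of Einarson and Reidl [9] rest on water lilies: many disjoint, similar neighbourhoods (the *pads*) that are separated by a few *roots*. A minimum dominating set cannot spend a vertex on every pad, since the roots do the same job more cheaply. This makes one of the pads redundant. In reconfiguration we cannot choose our solutions, and a sequence of jumps may well pass through a set that occupies every pad.

**Our results.** We study how tokens can enter the pads. If they do so without ever creating spare room, then most pads contain a long sequence of vertices that all see the roots differently. We call such a sequence a *stem*. Section 2 shows that few pads contain a stem when the class is slender.

In Section 3 we derive a linear kernel for Token Jumping in slender classes (Theorem 1). The kernel is an induced subgraph, found by a greedy procedure. Sections 4 and 5 give a linear bikernel and a linear kernel for $r$-Domination Jumping in the same classes, for arbitrary $k$ (Theorems 2 and 3).

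In Section 6 we use stems to build lower bounds (Theorem 4). Unless $\mathsf{PSPACE}\subseteq\mathsf{NP}/\mathsf{poly}$, no single exponent bounds the kernel size of Token Jumping in all BE classes, and there is a BE class with $\kappa_r=O(r)$ that has no compression of size $O(k^{2-\varepsilon})$. Thus $o(r)$ cannot be replaced by $O(r)$ in Theorem 1.

The construction of lilies, the exchange of pad vertices for roots and the gadget of Section 5 follow [7, 9]. The idea that one accessible large neighbourhood class unlocks the others is from [2].

## 1 Notation and previous results

We assume that all classes are closed under subgraphs, which affects neither bounded expansion nor $\kappa_r$. Every BE class has bounded degeneracy. Constants may depend on the class and on the radii involved.

### 1.1 Projections and wideness

**Definition 1 (Profile).** Let $R\subseteq V(G)$ and $u\notin R$. The *$r$-profile* of $u$ on $R$ maps each $z\in R$ to the length of a shortest $u$-$z$-path with no inner vertex in $R$, or to $\infty$ if no such path has length at most $r$. The *$r$-projection* of $u$ onto $R$ is the set of vertices with a finite value.

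There are at most $(r+1)^{|R|}$ possible $r$-profiles. The $1$-profile carries the same information as $N(u)\cap R$.

**Lemma 1** ([7, 8], as stated in [9]). *For every BE class $\mathcal G$ and $r\ge1$ there is a constant $c_r$ such that the following hold for all $G\in\mathcal G$ and non-empty $X\subseteq V(G)$.*

1. *The vertices outside $X$ have at most $c_r|X|$ different $r$-profiles on $X$.*
2. *There is $X'\supseteq X$ of size at most $c_r|X|$ such that all $r$-projections onto $X'$ have size at most $c_r$.*
3. *One can compute in polynomial time a set $X''\supseteq X$ of size at most $c_r|X|$ such that $G[X'']$ preserves all distances of at most $r$ between vertices of $X$.*

**Lemma 2** (Uniform quasi-wideness [15]). *For every BE class $\mathcal G$ and every $\rho$ there are a constant $s$ and a function $f$ with the following property. If $G\in\mathcal G$ and $A\subseteq V(G)$ has size at least $f(t)$, then there is a set $R$ of at most $s$ vertices such that $A\setminus R$ contains $t$ vertices at pairwise distance more than $2\rho$ in $G-R$.*

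### 1.2 Links

It is convenient to allow sets of other sizes than $k$ (compare [13]). Two independent sets of size at least $k$ are *linked* if they share at least $k-1$ vertices. Two sets of size at most $k$ that $r$-dominate a prescribed set $L$ are *linked* if their union has size at most $k+1$. In both settings, sets joined by a chain of links are *equivalent*.

**Lemma 3.** *In both settings, two sets of size exactly $k$ are equivalent if and only if they are connected by jumps.*

*Proof.* Every jump is a link. Conversely, all $k$-subsets of an independent set are connected by jumps, and two linked independent sets have $k$-subsets that differ by at most one jump.

Likewise, all $k$-supersets of a dominating set are connected by jumps. We may assume that $G$ has more than $k$ vertices. Then two linked dominating sets lie in a common set of size $k+1$, so they have $k$-supersets that differ by at most one jump. ∎

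### 1.3 Tools for lower bounds

A *clique instance* of Token Jumping is a graph of maximum degree at most three, a partition of its vertices into $k$ cliques, and two independent sets of size $k$. Every independent $k$-set meets every clique, so tokens only move along edges inside their own cliques.

**Proposition 1** (Hearn and Demaine [11], in the form given in [1]). *Token Jumping is PSPACE-complete on clique instances.*

The next statement is the complementary witness lemma, applied to the complement of $\mathcal L$.

**Proposition 2** ([6, 10]). *Let $\mathcal L,\mathcal L'$ be languages and $T$ a polynomial. Suppose that a polynomial-time algorithm maps any $T(n)$ strings of length at most $n$ to a string of length $O(T(n))$, which lies in $\mathcal L'$ exactly if all inputs lie in $\mathcal L$. Then $\mathcal L\in\mathsf{NP}/\mathsf{poly}$.*

**Proposition 3** (Zhu [18]). *A class has bounded expansion if for every $r$ there is a constant $b$ such that every member has a vertex order with the following property: each vertex $v$ reaches at most $b$ vertices $u\le v$ by paths of length at most $r$ whose inner vertices all come after $v$.*

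## 2 Water lilies and stems

**Definition 2 (Water lily).** A *water lily* of radius $\rho$ in $G$ is a pair $(R,C)$ of disjoint vertex sets, the *roots* and the *centres*, such that the balls of radius $\rho$ around the centres in $G-R$ are pairwise disjoint. These balls are the *pads*. The lily *avoids* $X$ if no pad meets $X$. It is *uniform* if all centres have the same $\rho$-profile on $R$.

In [9] the roots must also dominate the pads. Where we need this, it will follow from avoiding a dominating set. The next lemma is a variant of their construction.

**Lemma 4.** *For every BE class $\mathcal G$ and $\rho\ge1$ there is $s\ge1$, and for every $t$ there is a constant $c$, such that the following holds. If $G\in\mathcal G$ and $A,X\subseteq V(G)$ satisfy $X\neq\emptyset$ and $|A|\ge c|X|$, then $G$ has a uniform water lily of radius $\rho$ that avoids $X$, with at most $s$ roots and with $t$ centres taken from $A$. It can be found in polynomial time.*

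*Proof.* Take $X'\supseteq X$ from Lemma 1(2) for radius $\rho$. By Lemma 1(1), at least $(c-c_\rho)/c_\rho^2$ vertices of $A\setminus X'$ have the same $\rho$-projection $R_1$ onto $X'$, and $|R_1|\le c_\rho$.

Let $s$ be $c_\rho$ plus the constant of Lemma 2. For large $c$, that lemma yields a set $R_2$ and $t(\rho+1)^s$ of these vertices at pairwise distance more than $2\rho$ in $G-R_2$. Put $R=R_1\cup R_2$, and let $C$ consist of $t$ of them with the same $\rho$-profile on $R$.

A path of length at most $\rho$ from a centre to $X$ first meets $X'$ in a vertex of $R_1$. Hence the lily avoids $X$. Since $s$ and $t$ are constants, exhaustive search finds such a lily in polynomial time. ∎

**Definition 3 (Stem).** An *$(r,\ell)$-stem* of a pad is a sequence $u_0,\dots,u_\ell$ of vertices of that pad such that

- $u_0$ is the centre,
- consecutive vertices have distance at most $2r$ in $G-R$, and
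- the $r$-profiles of $u_0,\dots,u_\ell$ on $R$ are pairwise different.

The following lemma is the only place where we use the bound on $\kappa_r$.

**Lemma 5.** *For every slender class $\mathcal G$ and $r\ge1$ there is $\ell\ge1$ with the following property. In a graph of $\mathcal G$, every water lily of radius at least $(2\ell+1)r$ with at most $s$ roots, where $s\geq1$, has fewer than $2^ss^2$ pads that contain an $(r,\ell)$-stem.*

*Proof.* Since $\mathcal G$ is slender, we can choose $\ell\geq1$ with $c_r\cdot\kappa_{2r(\ell+1)}\le\ell$.

Consider a stem, and let $Q\subseteq R$ be the union of the $r$-projections of its vertices onto $R$. On any path of length at most $r$ from a stem vertex, the first root belongs to $Q$. The stem vertices therefore have pairwise different $r$-profiles on $Q$ as well. In particular $Q\ne\emptyset$, and Lemma 1(1) gives
$$|Q|\ \ge\ (\ell+1)/c_r\ >\ \kappa_{2r(\ell+1)}.$$
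By following the stem, any two vertices of $Q$ can be joined by a path of length at most $2r\ell+2r$ whose inner vertices lie in the pad.

If $2^ss^2$ pads contain a stem, then $s^2$ of them yield the same set $Q$. Use a different one of these pads for each pair of vertices in $Q$. This gives a subdivision of $K_{|Q|}$ with paths of length at most $2r(\ell+1)$, a contradiction. ∎

## 3 A kernel for independent sets

We first show that, in a large graph, a constant amount of spare room suffices to move the tokens anywhere.

**Lemma 6.** *For every BE class $\mathcal G$ there are constants $s_1$ and $c^*$ such that, if $G\in\mathcal G$ has at least $c^*k$ vertices, then all independent sets of size at least $k+s_1$ are equivalent.*

*Proof.* Let the graphs in $\mathcal G$ be $\delta$-degenerate and put $N=(4\delta+2)k$. Let $s_1$ be the bound on the number of roots in Lemma 4 for radius $1$. Let $c$ be the constant of that lemma for $t=s_1+1$, and put $c^*=(4\delta+2)c$.

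Let $A$ be independent with $k+s_1\le|A|<N$. There is a lily $(R,C)$ of radius $1$ that avoids $A$ and has $|R|\le s_1<|C|$. The set $(A\setminus R)\cup C$ is independent, larger than $A$, and shares at least $k$ vertices with $A$. By repeating this step, every independent set of size at least $k+s_1$ is equivalent to one of size $N$.

Now let $A$ and $B$ be independent sets of size $N$. At most $2\delta N$ edges run between them, so at least $N/2\ge k$ vertices of $A$ have at most $4\delta$ neighbours in $B$. Let $A'$ consist of $k$ such vertices. Then $|B\setminus N(A')|\ge 2k$, and the independent set $A'\cup(B\setminus N(A'))$ is linked to both $A$ and $B$. ∎

Next we collect the vertices that a token might reach without creating spare room. Fix a constant $M$. Given $S\subseteq V(G)$ and $v\notin S$, a *substitute* for $v$ is a vertex $u\notin S$ with $N(u)\cap S\subseteq N(v)$. We call $v$ *scarce* if it has fewer than $M$ substitutes. A *closure* of $X$ is obtained by starting from $S=X$ and adding one scarce vertex at a time until none is left.

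**Lemma 7.** *For every slender class $\mathcal G$ and every $M$, each closure of a non-empty set $X$ in a graph $G\in\mathcal G$ has size $O(|X|)$.*

*Proof.* Let $S$ be the closure. Order $S\setminus X$ by the time of addition, and let $S_v$ be the set just before $v$ was added. Take $\ell$ from Lemma 5 for $r=1$, and $s$ from Lemma 4 for radius $2\ell+1$.

If $|S|/|X|$ exceeds a suitable constant, then $G[S]$ contains a lily $(R,C)$ of radius $2\ell+1$ that avoids $X$, with at most $s$ roots and with $2^s(M+s^2)$ centres. We show that this is impossible.

The *key* of a pad vertex $u$ is $N(u)\cap R$. For each key $K$ that occurs, let $v_K$ be the earliest pad vertex with this key. A pad vertex $u$ with key $K$ is *exceptional* if $N(u)\cap S_{v_K}\subseteq R$.

**Claim.** *At most $2^sM$ vertices are exceptional.*

*Proof.* Let $u$ be exceptional with key $K$. Since $u\notin X$ and $u$ is not earlier than $v_K$, we have $u\notin S_{v_K}$. Moreover, $N(u)\cap S_{v_K}\subseteq K\subseteq N(v_K)$. So $u$ was a substitute for $v_K$ when $v_K$ was added, and there were fewer than $M$ of those. There are at most $2^s$ keys. ∎

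**Claim.** *A pad without exceptional vertices contains a $(1,\ell)$-stem.*

*Proof.* Let $u_0$ be the centre. Suppose that we have constructed a walk $u_0,\dots,u_j$ in the pad with $j<\ell$, and let $K$ be the key of $u_j$. As $u_j$ is not exceptional, it has a neighbour $u_{j+1}\in S_{v_K}\setminus R$.

This neighbour lies in the same pad. Hence it is not in $X$, and it was added before $v_K$. If $K'$ is its key, then $v_{K'}$ is strictly earlier than $v_K$. The keys along the walk are therefore pairwise different. ∎

Together, the claims give at least $2^ss^2$ pads with a stem, which contradicts Lemma 5. ∎

**Theorem 1.** *Token Jumping admits a linear kernel in every slender class, and in particular in every class that excludes a topological minor. The kernel is an induced subgraph of the input and has the same sets $I$ and $J$.*

*Proof.* Take $\delta$, $s_1$ and $c^*$ as in Lemma 6 and put $M=(\delta+1)(s_1+1)$. Compute a closure $S$ of $I\cup J$, which takes polynomial time. Group the vertices outside $S$ by their neighbourhood in $S$.

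Keep $S$ and $M$ vertices of each group, or the whole group if it is smaller. Then keep arbitrary further vertices until $c^*k$ vertices are kept or none remain. Let $G'$ be the resulting induced subgraph. By Lemmas 7 and 1(1) it has $O(k)$ vertices.

A jump sequence in $G'$ is also one in $G$. For the converse, assume that $G'\ne G$, so that $G'$ has at least $c^*k$ vertices, and take a jump sequence from $I$ to $J$ in $G$. If it stays inside $S$ we are done. Otherwise let $B\cup\{v\}$ be its first set that is not contained in $S$, where $B\subseteq S$, $|B|=k-1$ and $v\notin S$.

The vertex $v$ is not scarce, and its substitutes form a union of groups. So at least $M$ substitutes belong to $G'$. None of them has a neighbour in $B$, and by degeneracy they contain an independent set $Y$ of size $s_1+1$. Thus $B\cup Y$ is an independent set of $G'$ of size $k+s_1$. It is linked to the last set before the sequence left $S$, so it is equivalent to $I$ in $G'$.

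The reversed sequence shows that $J$ is also equivalent in $G'$ to an independent set of size $k+s_1$. Lemmas 6 and 3 complete the proof. ∎

## 4 A bikernel for dominating sets

We fix $r\ge1$ and write *dominate* for $r$-dominate.

> **Annotated $r$-Domination Jumping**, parametrised by $k$
> *Input:* A graph $G$, a set $L\subseteq V(G)$, and sets $I,J$ of size $k$ that dominate $L$.
> *Problem:* Can $I$ be turned into $J$ by jumps so that all intermediate sets dominate $L$?

As in [9], we start from $L=V(G)$ and drop one constraint at a time. The difficulty is that exchanging the tokens in the pads for the roots now requires spare tokens. We show that these appear in time.

**Lemma 8.** *For every slender class $\mathcal G$ there is a constant $c$ with the following property. If $G\in\mathcal G$, the $k$-sets $I$ and $J$ dominate all of $G$, and $|L|\ge ck$, then one can find in polynomial time a vertex $a\in L$ such that $(G,L,I,J)$ and $(G,L\setminus\{a\},I,J)$ have the same answer.*

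*Proof.* Take $\ell$ from Lemma 5 and put $\rho=(2\ell+1)r$. By Lemma 4 we find a uniform lily $(R,C)$ of radius $\rho+2r$ that avoids $I\cup J$, with $C\subseteq L$, $|R|\le s$ and
$$|C|=2^ss^2+(r+1)^s(2s+1)+s+2 .$$
Let $a$ be any centre. Let $B$ be the set of vertices within distance $\rho$ of a centre in $G-R$.

Every vertex within distance $\rho+r$ of a centre in $G-R$ has a path of length at most $r$ to $I$. This path meets $R$, because the lily avoids $I$. So $R$ dominates all these vertices, and in particular $R\neq\emptyset$. It follows that if $D$ dominates $L\setminus\{a\}$, then
$$\phi(D):=(D\setminus B)\cup R$$
dominates $L$.

We say that $D$ *covers* an $r$-profile $\pi$ on $R$ if $\pi(z)+\operatorname{dist}(z,D)\le r$ for some root $z$. A vertex $u\notin R$ is dominated by $D$ exactly if $D$ covers its profile or $D$ has a vertex within distance $r$ of $u$ in $G-R$. Let $\pi_0$ be the common $r$-profile of the centres.

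One direction of the lemma is trivial. For the other, let $I=D_0,\dots,D_n=J$ be a jump sequence of sets that dominate $L\setminus\{a\}$. Call a time $\tau$ *bad* if $D_\tau$ does not cover $\pi_0$, and *crowded* if $|D_\tau\cap B|\ge|R|$. If $\tau$ is not bad, then $D_\tau$ dominates $L$. If $\tau$ is bad, then each centre other than $a$ is dominated from within its own pad, so $|D_\tau\cap B|\ge|C|-1>|R|$.

Consider a maximal interval of crowded times that contains a bad time. Let $\alpha$ be its first time and $\tau_0$ its first bad time. Since $D_0$ avoids $B$, we have $|D_\alpha\cap B|=|R|$, and therefore $\alpha<\tau_0$.

**Claim.** *For some $\sigma$ with $\alpha\le\sigma<\tau_0$, the sets $D_\sigma$ and $\phi(D_\sigma)$ are equivalent as sets dominating $L$.*

*Proof.* For each $\sigma$ in this range, let $Z_\sigma\subseteq D_\sigma$ consist of one nearest token for each root. Whatever $D_\sigma$ dominates along a path that meets $R$ is also dominated by $Z_\sigma$. A token $y\in(D_\sigma\cap B)\setminus Z_\sigma$ is *idle* at time $\sigma$ if $D_\sigma\setminus\{y\}$ dominates $L$.

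Suppose first that at some time $\sigma$ there are $|R|$ pads containing an idle token. Delete one idle token from each of them to obtain $D'$. If $x\in L$ was dominated by a deleted token $y$, it was also dominated by some token $y'\ne y$. If one of the two witnessing paths meets $R$, then $Z_\sigma$ dominates $x$. Otherwise $y'$ lies in the same pad as $y$ and was not deleted. So $D'$ dominates $L$, and $D_\sigma,\ D',\ D'\cup R,\ \phi(D_\sigma)$ is a chain of links.

It remains to rule out that fewer than $|R|$ pads contain an idle token at every time $\sigma$ in the range. For a profile $\pi$, let $\tau(\pi)$ be the first time from $\alpha$ on at which $\pi$ is not covered, or $\infty$ if there is none. Thus $\tau(\pi_0)=\tau_0$. Discard the following pads:

- the pad of $a$ and the pads that meet $D_\alpha\cap B$;
- for each $\pi$ with $\alpha<\tau(\pi)\le\tau_0$, and with $\sigma=\tau(\pi)-1$, the pads that contain a token idle at time $\sigma$, a vertex of $Z_\sigma$, or the vertex of $D_{\sigma+1}\setminus D_\sigma$.

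We discard at most $1+s+(r+1)^s(2s+1)$ pads, so at least $2^ss^2$ remain. We construct an $(r,\ell)$-stem in each of them, contradicting Lemma 5.

Let $u_0$ be the centre. Suppose that $j<\ell$, that $u_j\in L\setminus\{a\}$ is within distance $2rj$ of $u_0$ in $G-R$, and that its profile $\pi$ satisfies $\tau(\pi)\le\tau_0$. At time $\tau(\pi)$ some token $y$ is within distance $r$ of $u_j$ in $G-R$, and so $y\in B$. Since the pad was not discarded, we have $\tau(\pi)>\alpha$. For the same reason, at time $\sigma=\tau(\pi)-1$ the token $y$ belongs to $D_\sigma\setminus Z_\sigma$ and is not idle.

Hence there is a vertex $u_{j+1}\in L$ that is dominated by $y$ and by no other token of $D_\sigma$. In particular, $Z_\sigma$ does not dominate it. This has two consequences. First, $u_{j+1}$ is within distance $r$ of $y$ in $G-R$, so it lies in the same pad, differs from $a$, and is within distance $2r$ of $u_j$ in $G-R$. Second, its profile $\pi'$ is not covered by $D_\sigma$, so $\tau(\pi')<\tau(\pi)$.

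The values of $\tau$ strictly decrease along $u_0,\dots,u_\ell$. The profiles are therefore pairwise different, and we have found a stem. ∎

By symmetry there is such a time $\sigma'$ in the interval after its last bad time. All times from $\sigma$ to $\sigma'$ are crowded. So the sets $\phi(D_\sigma),\dots,\phi(D_{\sigma'})$ have size at most $k$, consecutive ones are linked, and all of them dominate $L$. We use them in place of the original sequence between $\sigma$ and $\sigma'$.

Doing this in every such interval removes all bad times. The result is a chain of links from $I$ to $J$ through sets that dominate $L$, and Lemma 3 applies. ∎

**Theorem 2.** *In every slender class, $r$-Domination Jumping admits a linear bikernel into Annotated $r$-Domination Jumping. The output graph is an induced subgraph of the input.*

*Proof.* Starting from $L=V(G)$, apply Lemma 8 until $|L|=O(k)$. Put $X=L\cup I\cup J$. For each $r$-profile on $X$ that occurs, add one vertex with this profile as its representative. Apply Lemma 1(3) to the resulting set, and let $G'$ be the subgraph induced by the outcome. By Lemma 1 it has $O(k)$ vertices.

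A set that dominates $L$ in $G'$ also does so in $G$. Conversely, take a chain of links in $G$ and replace every vertex outside $X$ by its representative. Vertices with the same profile dominate the same vertices of $L$, and the relevant distances are preserved in $G'$. Sizes of sets and of their unions do not increase. We thus obtain a chain of links from $I$ to $J$ in $G'$, and Lemma 3 shows that $(G',L,I,J)$ has the same answer as the input. ∎

## 5 From the bikernel to a kernel

The annotation can be removed at the price of slightly enlarging the class.

**Theorem 3.** *In every slender class, $r$-Domination Jumping admits a linear kernel with parameter $k+1$. If the input excludes $K_h$ as a topological minor, where $h\ge3$, then the output excludes $K_{h+1}$.*

*Proof.* Let $(G',L,I,J)$ be the bikernel. Construct $G''$ by adding a vertex $b$, joining it to every vertex of $V(G')\setminus L$ by a new path of length $r$, and attaching $k+2$ pendant paths of length $r$ to $b$. Output $(G'',I\cup\{b\},J\cup\{b\})$.

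The graph $G''$ has $O(k)$ vertices. The graph $G''-b$ arises from $G'$ by adding pendant and isolated paths, which gives the statement on topological minors.

The vertex $b$ dominates exactly the vertices outside $L$. So adding $b$ to all sets turns a solution of the bikernel into a solution in $G''$.

Conversely, every dominating set of $G''$ of size at most $k+1$ contains $b$, because of the pendant paths. Given a jump sequence in $G''$, remove $b$ and all vertices on pendant paths, and replace each inner vertex of a joining path by the end of that path in $G'$. No path of length at most $r$ from a token to $L$ passes through $b$. Hence we obtain a chain of links through sets that dominate $L$ in $G'$, and Lemma 3 applies. ∎

## 6 Lower bounds in bounded expansion classes

We now arrange for the same tokens to solve many instances one after another without ever creating spare room. Call an instance $(G,I,J)$ of Token Jumping *tight* if $I\ne J$ and every independent set reachable from $I$ by jumps is a maximal independent set. Clique instances with $I\ne J$ are tight.

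**The series composition.** Let $(G_i,I_i,J_i)$ for $1\le i\le t$ be tight instances with $k$ tokens each, where $t\geq2$. Let $F$ be the disjoint union of the graphs $G_i$, together with a perfect matching between $J_i$ and $I_{i+1}$ for every $i<t$. Put $m=2t-1$ and define the *phases* $W_1,\dots,W_m$ by
$$W_{2i-1}=V(G_i),\qquad W_{2i}=J_i\cup I_{i+1}.$$
Each vertex $v$ of $F$ lies in the phases $W_p$ for $p$ in an interval $[a(v),b(v)]$ of at most three indices.

A *counter* is a new path $y_1x_1y_2x_2\cdots y_{m-1}x_{m-1}$. Its independent sets of size $m-1$ are exactly
$$C_p=\{y_1,\dots,y_{p-1},x_p,\dots,x_{m-1}\},\qquad 1\le p\le m .$$
Join each $v\in V(F)$ to $x_{a(v)-1}$ if $a(v)>1$, and to $y_{b(v)}$ if $b(v)<m$. Then
$$v\text{ has a neighbour in }C_p\iff v\notin W_p. \tag{1}$$
Add a second counter in the same way, with sets $C'_p$. The composed instance has source $I_1\cup C_1\cup C_1'$ and target $J_t\cup C_m\cup C_m'$.

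**Lemma 9.** *The series composition is tight and has $k+4(t-1)$ tokens. It is a yes-instance if and only if all $t$ inputs are yes-instances.*

*Proof.* Suppose that all inputs are yes-instances. With both counters at $2i-1$, move from $I_i$ to $J_i$ inside $G_i$. If $i<t$, advance both counters, move the tokens along the matching to $I_{i+1}$, and advance both counters again. By (1) all these jumps are valid, and we end at the target.

For the rest, call an independent $k$-set of $F$ *attainable* if it is reachable from $I_1$ by jumps that each take place inside one phase, meaning that the sets before and after the jump lie in that phase. Consecutive phases intersect in one of the sets $J_i$ or $I_{i+1}$. Other pairs of phases share fewer than $k$ vertices, since $I_i\ne J_i$. So a sequence of such jumps enters and leaves $G_i$ only through $I_i$ and $J_i$, and it first enters through $I_i$.

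It follows that every attainable subset of $V(G_i)$ is reachable from $I_i$ in $G_i$, and that $J_t$ is attainable only if all inputs are yes-instances. Moreover, an attainable set $A\subseteq W_p$ is a maximal independent set of $F[W_p]$. For odd $p$ this holds by tightness, and for even $p$ because $F[W_p]$ is a perfect matching on $2k$ vertices.

**Claim.** *Every set reachable from the source has the form $A\cup C_p\cup C'_q$, where $A\subseteq W_p\cap W_q$ is attainable.*

*Proof.* The source has this form. Consider a jump from such a set to a vertex $z$. The jumping token must be the only neighbour of $z$ in the set, if $z$ has a neighbour there at all.

Suppose that $z$ lies on a counter. The other vertex of its pair $\{x_j,y_j\}$ carries a token, so this token is the one that jumps. The counter again carries one of its sets $C_{p'}$ or $C'_{q'}$, and by (1) the set $A$ lies in the corresponding phase.

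Now suppose that $z\in V(F)$. If $z$ lies in neither $W_p$ nor $W_q$, it has neighbours on both counters. If it lies in exactly one of them, it has a neighbour on one counter and, by maximality, another in $A$. Both cases are impossible. Hence $z\in W_p\cap W_q$, the jumping token belongs to $A$, and the new set is attainable. ∎

Every set of this form is a maximal independent set, so the composition is tight. If the target is reachable, then $J_t$ is attainable and all inputs are yes-instances. ∎

The tokens on the counters can themselves be reused, so we iterate. Fix $d\ge1$ and start with $t^{d+1}$ tight clique instances that have the same number of tokens. In round $0$, form disjoint unions of $t$ instances each. These are again tight clique instances. In each of the rounds $1,\dots,d$, form series compositions of $t$ instances each. One instance remains.

The *level* of a vertex is the round in which it was created, where the vertices of the inputs have level $0$. The sources and targets of all instances of one round have the same number of vertices on each level. We choose all matchings so that they join vertices of equal level. Let $\mathcal H_d$ consist of the graphs obtained in this way, for all $t\ge2$, and their subgraphs.

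**Lemma 10.** *The class $\mathcal H_d$ has bounded expansion. Moreover, $\kappa_r(\mathcal H_1)\le 8r+4$ for all $r\ge1$.*

*Proof.* A *$j$-block* is the vertex set of an instance made in round $j$. In every instance of round $j$ or later, the source vertices of level at most $j$ lie in a single $j$-block, and so do the target vertices of level at most $j$. This follows by induction, since a composition takes the older part of its source from its first input and that of its target from its last input.

Fix a level $j$. If $j\geq1$, identify each $(j-1)$-block into one node and remove loops and parallel edges. We check that these nodes, and all vertices of level $j$, then have degree at most $10d$.

- A vertex of level $j$ starts with at most three neighbours. For $j\ge1$ these are two vertices on its counter and one block. Each later round adds at most two matching edges and four edges to counters.
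- In each of the rounds $j,\dots,d$, a block gains at most eight neighbours on counters. By the previous paragraph, the matchings of that round join it to at most two other blocks.

Order the vertices by decreasing level and let $v$ have level $j$. Consider a path of length at most $r$ from $v$ to some $u\le v$ whose inner vertices come after $v$. The inner vertices have level at most $j$, while $u$ has level at least $j$ and is not affected by the identification. So the path becomes a walk to $u$ in which all nodes but the last have degree at most $10d$. There are at most $(10d+1)^r$ possible ends $u$, and Proposition 3 applies.

For $d=1$, give the vertices of $G_i$ the number $2i-1$ and the counter vertices with index $p$ the number $p$. The numbers of adjacent vertices differ by at most $2$. Vertices of level $0$ have degree at most $9$, so in a subdivision of $K_h$ with $h\ge11$ all branch vertices lie on counters. If the paths have length at most $r$, the branch vertices take at most $2r+1$ different numbers, each at most four times. Hence $h\le8r+4$. ∎

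**Theorem 4.** *Let $d\ge1$ and $\varepsilon>0$. Unless $\mathsf{PSPACE}\subseteq\mathsf{NP}/\mathsf{poly}$, Token Jumping in the BE class $\mathcal H_d$ has no compression to $O(k^{d+1-\varepsilon})$ bits.*

*Proof.* Assume that such a compression exists, where without loss of generality $\varepsilon\le1$. Let $\mathcal L$ be the language of clique instances with a positive answer. Put $t=n^{\lceil(d+1)/\varepsilon\rceil}$ and consider $T=t^{d+1}$ strings of length at most $n$, where $n\geq2$.

Replace each malformed string by a fixed negative clique instance, such as a $4$-cycle with its two maximum independent sets. Add isolated edges to each instance, with one end in the source and the other in the target, until it has $n+1$ tokens. This keeps the answers and makes all instances tight.

The construction above takes polynomial time. By Lemma 9 it produces an instance over $\mathcal H_d$ with
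$$k=t(n+1)+4d(t-1)=O(tn)$$
tokens, which is positive exactly if all strings lie in $\mathcal L$. The compression turns it into a string of length $O((tn)^{d+1-\varepsilon})=O(t^{d+1})=O(T)$. Proposition 2 gives $\mathcal L\in\mathsf{NP}/\mathsf{poly}$, and $\mathcal L$ is PSPACE-complete by Proposition 1. ∎

The excluded inclusion would imply $\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}$, so Theorem 4 also holds under the usual assumption for kernel lower bounds. A graph with $N$ vertices from a BE class can be encoded in $O(N\log N)$ bits, so the theorem also bounds the number of vertices of a kernel that stays in such a class.

## 7 Conclusion

Water lilies yield linear kernels for reconfiguration as long as their pads cannot contain long stems, which covers all classes that exclude a topological minor. For Token Jumping, the class $\mathcal H_1$ shows that sublinear growth of $\kappa_r$ cannot be relaxed to linear growth. The classes $\mathcal H_d$ show that the exponents of the polynomial kernels in [3, 17] must depend on the class, even within bounded expansion.

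We made no attempt to optimise constants, and for planar graphs the explicit bound of [2] is far smaller than ours. We leave two questions open. Does Theorem 1 extend to distance-$r$ independent sets? Does Theorem 4 hold for dominating sets?
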